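\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\bA}{\mathbb A}\newcommand{\bC}{\mathbb C}
\newcommand{\bG}{\mathbb G}\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cX}{\mathcal X}\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Map}{Map}\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Bun}{Bun}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Eff}{Eff}\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\AJ}{AJ}\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\Sym}{Sym}
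\DeclareMathOperator{\dep}{depth}\DeclareMathOperator{\Conf}{Conf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}

\title{The Abel--Jacobi map for curves on linear quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study maps from a smooth projective curve to a quotient $[V/G]$, where $G$ is
connected reductive and $V$ is a representation with only constant invariants.
In every sufficiently positive degree we single out one component of the space
of maps, describe it explicitly, and prove that its Abel--Jacobi map has
unirational general fibers. This remains true after fixing the values at finitely
many points, so smooth projective linear quotients are strongly rationally
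simply connected. The targets covered include:
\begin{enumerate}
\item fine moduli spaces of representations of acyclic quivers;
\item moduli spaces of point configurations in projective space;
\item the stacks of hypersurfaces of a given degree and dimension.
\end{enumerate}
The proof combines optimal cocharacters, Harder--Narasimhan reductions, and the
uniformization of principal bundles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Maps of large degree from a curve $C$ to a projective space form an open subset
of a projective bundle over the Jacobian of $C$. A basic question about a
rationally connected variety $X$ is how much of this picture survives. Does each
sufficiently positive class carry a distinguished component of $\Mor(C,X)$, and
is the Abel--Jacobi map the maximal rationally connected (MRC) fibration of that
component? This question underlies the work of de Jong, He and Starr on rational
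points over function fields of surfaces \cite{dJHS11}; see also
\cite{HT14,Zhu19}. Its pointed version for $C=\bP^1$ asks whether $X$ is
rationally simply connected \cite{dJS06}. In this paper we answer both questions
for quotients of representations of reductive groups.

\medskip
We first state the result for varieties. Call a smooth projective variety $X$ of
positive dimension a \emph{linear quotient} if there is a $G$-torsor $V'\to X$,
where $G$ is connected reductive and $V'$ is an invariant open subset of a
representation of $G$. Examples are:
\begin{itemize}
\item smooth projective toric varieties and flag varieties of type $A$;
\item moduli spaces of representations of acyclic quivers, whenever
semistability coincides with stability;
\item moduli spaces of generically weighted points in $\bP^k$.
\end{itemize}
For $\beta\in H_2(X,\bZ)$, let $\Pic^\beta(C)$ be the variety of homomorphisms
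$\Pic X\to\Pic C$ of degree $\beta$. It is a torsor under a power of $\Jac(C)$.
The \emph{Abel--Jacobi map} $\AJ\colon\Mor_\beta(C,X)\to\Pic^\beta(C)$ sends $f$
to $f^*$.

\begin{theorem}\label{thm:variety}
For every linear quotient $X$ there is a constant $c>0$ with the following
property. Let $C$ be a curve of genus $g$, let $m\ge0$, and let
$\beta\in H_2(X,\bZ)$ satisfy $\beta\cdot D\ge c(g+m+1)$ for every non-zero
effective divisor $D$.
\begin{enumerate}
\item There is exactly one component $M_\beta$ of $\Mor_\beta(C,X)$ such that
$C\times M_\beta\to X$ is dominant with irreducible general fiber.
\item For distinct points $p_1,\dots,p_m\in C$, the morphism
\[
(\AJ,\ev_{p_1},\dots,\ev_{p_m})\colon\ M_\beta\ \longrightarrow\
\Pic^\beta(C)\times X^m
\]
is dominant, and its general fiber is irreducible and unirational. In
particular, $\AJ$ is the MRC fibration of $M_\beta$.
\item If $g=0$, the corresponding component of $\overline M_{0,m}(X,\beta)$ maps
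onto $X^m$ with irreducible and unirational general fiber. In this sense $X$ is
strongly rationally simply connected.
\end{enumerate}
\end{theorem}

Our argument does not degenerate the curve or use induction on the degree. It
has three ingredients:
\begin{enumerate}
\item the stack of all maps from $C$ to $[V/G]$;
\item a subdivision of the cone of nef curve classes, each interior cone of
which gives an \emph{affine model} of $[V/G]$;
\item a bound on the instability of the $G$-bundle underlying a general map.
\end{enumerate}

\subsection*{Maps to the quotient stack}
Let $G$ be a connected reductive group and $V$ a representation with
$\bC[V]^G=\bC$, and set $\cX=[V/G]$. We make no assumption on stabilizers. A map
$C\to\cX$ is a pair $(E,s)$ consisting of a $G$-bundle $E$ and a section
$s\in H^0(C,E(V))$. For instance, if $V$ is a space of homogeneous forms, such
maps describe varieties fibered over $C$ in hypersurfaces.

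Let $\Map_\beta(C,\cX)$ be the stack of maps for which $E$ has degree
$\beta\in\pi_1(G)$. We define $\Pic^\beta(C)$ as above, with the character group
$X^*(G)$ in place of $\Pic X$, and $\AJ(E,s)$ is the homomorphism
$\theta\mapsto E(\theta)$. We measure positivity by
\[
\dep(\beta):=\inf\{\pair\theta\beta\ :\ \theta\text{ is the weight of a
non-constant semi-invariant on }V\}.
\]

A component $M$ of $\Map_\beta(C,\cX)$ is \emph{dominant} if
$\ev\colon C\times M\to\cX$ is dominant. It is \emph{principal} if moreover
$C\times M'\to\cX$ has irreducible general fiber for one, equivalently for every,
dense open substack $M'\subseteq M$ of finite type.

\begin{theorem}\label{thm:stack}
There is a constant $c=c(G,V)>0$ such that the following holds for every curve
$C$ of genus $g$, every $m\ge0$ and every $\beta$ with $\dep(\beta)\ge c(g+m+1)$.
\begin{enumerate}
\item $\Map_\beta(C,\cX)$ has exactly one principal component $M_\beta$. Its
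dimension is $\pair{\det V}\beta+(1-g)\dim\cX$, and its general member avoids any
given closed substack of codimension at least two.
\item There is a dense open substack $M_\beta^\circ\subseteq M_\beta$ such that,
for distinct $p_1,\dots,p_m\in C$,
\[
(\AJ,\ev_{p_1},\dots,\ev_{p_m})\colon\ M^\circ_\beta\ \longrightarrow\
\Pic^\beta(C)\times\cX^m
\]
is dominant, and all its non-empty fibers are irreducible and unirational.
\item The general member of any other dominant component factors through a stack
$[W/P]$. Here $P\subset G$ is parabolic, $W\subset V$ is a $P$-stable subspace,
and $G\times_PW\to V$ is generically finite of degree at least two. The pairs
$(P,W)$ belong to a finite list depending only on $(G,V)$.
\end{enumerate}
\end{theorem}

Components as in (3) can occur in arbitrarily large depth, even on a smooth
projective quotient; see Example \ref{ex:cubics}. We make no claim about
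non-dominant components, or about classes near the boundary of the nef cone.

\subsection*{Affine models}
The obvious candidate for $M_\beta$ consists of a general $G$-bundle with a
general section. This works only on part of the nef cone. Elsewhere the sections
of a general bundle sweep out a proper closed substack, and the general member of
$M_\beta$ has a very unstable bundle; see Example \ref{ex:points}. Our third
result repairs the obvious description by changing the group.

\begin{theorem}\label{thm:model}
There are finitely many pairs $(Q,A)$, with $Q\subseteq G$ a connected closed
subgroup and $A\subseteq V$ a $Q$-stable affine subspace, such that:
\begin{enumerate}
\item $[A/Q]\to\cX$ is an open immersion whose complement has codimension at
least two, and $\pi_1(Q)\to\pi_1(G)$ is an isomorphism;
\item in Theorem \ref{thm:stack}, one can take $M^\circ_\beta$ to consist of maps
to one of the stacks $[A/Q]$, and to be an affine space bundle over a dense open
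substack of $\Bun_Q^\beta(C)$.
\end{enumerate}
\end{theorem}

\subsection*{Prior and related works}
Spaces of rational curves on projective homogeneous spaces are irreducible by
\cite{Tho98,KP01,Per02}. For these targets the question on the Abel--Jacobi map
was answered in \cite{dJHS11} in Picard rank one, and by Zhu \cite{Zhu19} in any
Picard rank; these are the results closest to ours. Rational simple connectedness
is also known for complete intersections of low degree \cite{dJS06} and for the
quintic del Pezzo threefold \cite{FGP19}. See \cite{Cas04} for rational curves on
moduli of rank two bundles, and \cite{HKT16} for quartic del Pezzo fibrations.

Among linear quotients, curves on toric varieties are studied in \cite{Bou16},
and curves on the quintic del Pezzo surface, which parametrizes five points on
$\bP^1$, in \cite{BFG26}. We know of no earlier result of this kind for general
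quiver moduli. Unlike homogeneous and toric varieties, a linear quotient may have
finite automorphism group. The idea of singling out components by the fibers of
their evaluation maps comes from Geometric Manin's Conjecture \cite{LT19,LRT23}.

Several of our tools are borrowed. Enlarging $\Mor(C,X)$ to maps into $[V/G]$ is
the point of view of quasimaps \cite{CKM14}. Section \ref{sec:tiling} adapts the
theory of optimal cocharacters of Kempf \cite{Kem78} and Ramanan--Ramanathan
\cite{RR84}. Our neutral and principal cones are linear versions of
Levi-movability \cite{BK06} and of well-covering pairs \cite{Res10}, and Lemma
\ref{lem:defect} follows the weight computation of \cite{BK06}. Studying curves
through an affine bundle whose complement has codimension two is Perrin's method
for homogeneous spaces \cite{Per02}.

\subsection*{Outline of the paper}
Section \ref{sec:maps} gathers what we need on maps to $\cX$ and on principal
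bundles. In Section \ref{sec:models} we subdivide the nef cone and construct the
affine models. Section \ref{sec:curves} applies them to prove the three theorems.
Section \ref{sec:examples} works out two families of examples.

\subsection*{Table of notations}\mbox{}
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|p{.2\textwidth}|p{.7\textwidth}|}
\hline \textbf{Notation}&\textbf{Meaning}\\ \hline\hline
$T$, $\fa$, $\fa^+$& a maximal torus of $G$, the space $X_*(T)_\bR$, and a closed
dominant chamber\\ \hline
$N$, $\deg$& the space $\Hom(X^*(G),\bR)=\pi_1(G)_\bR$, and the class in $N$ of a
cocharacter\\ \hline
$\Eff(G,V)$& the cone spanned by the weights of semi-invariants on $V$\\ \hline
$\Nef(G,V)$& its dual cone in $N$\\ \hline
$W(\mu)$, $P(\mu)$& the sum of the non-negative weight spaces of a cocharacter
$\mu$ in $V$, and the parabolic subgroup with Lie algebra $\fg_{\ge0}$\\ \hline
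$\Psi$& the set of roots of $G$ and weights of $T$ on $V$\\ \hline
$\Bun_Q^\beta(C)$& the stack of $Q$-bundles of topological type
$\beta\in\pi_1(Q)$\\ \hline
\end{tabular}
\end{center}

\subsection*{Conventions}
\begin{enumerate}
\item We work over $\bC$. Curves are smooth, connected and projective unless
called affine. Components are irreducible and carry the reduced structure.
\item A stack is \emph{unirational} if it is dominated by a rational variety. An
\emph{affine space bundle} is a torsor under a vector bundle. Fibers over $\cX$
are $2$-fiber products along points of $V$.
\item A \emph{semi-invariant of weight} $\theta$ is a non-zero polynomial with
$f(hv)=\theta(h)f(v)$. Since $\bC[V]^{[G,G]}$ is finitely generated, $\Eff(G,V)$
is rational polyhedral.
\item Cocharacters are allowed to be rational. We write $x^-=\max(-x,0)$, and
$\sigma^\circ$ for the relative interior of a cone $\sigma$.
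\end{enumerate}

\section{Maps from curves to linear quotient stacks}\label{sec:maps}

\subsection{Free maps}
For a map $(E,s)$, let $\cT$ be the cokernel of $E(\fg)\to E(V)$,
$\xi\mapsto\xi s$. We call the map \emph{free} if $H^1(C,\cT(-p))=0$ for all
$p\in C$.

\begin{lemma}\label{lem:free}
Every component of $\Map_\beta(C,\cX)$ has dimension at least
\[
\chi(E(V))-\chi(E(\fg))=\pair{\det V}\beta+(1-g)\dim\cX.
\]
The free maps form a smooth open substack of this dimension. The free maps which
avoid a given closed substack of codimension at least two are dense in it.
\end{lemma}

\begin{proof}
The stack $\Bun_G$ is smooth of dimension $-\chi(E(\fg))$. Locally on it,
$R\Gamma(E(V))$ is a complex of vector bundles $K^0\to K^1$, and the stack of
maps is cut out in the total space of $K^0$ by a section of $K^1$. This gives the
lower bound.

The obstruction space of $\ev_p$ is the cokernel of
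$H^1(E(\fg)(-p))\to H^1(E(V)(-p))$. This is $H^1(\cT(-p))$, because $H^1$ is
right exact on a curve. Its vanishing for all $p$ is an open condition since $C$
is proper, and it implies $H^1(\cT)=0$. So the free locus $\mathcal U$ is smooth
of the stated dimension, and $C\times\mathcal U\to\cX$ is smooth. The preimage of
a closed substack of codimension at least two therefore cannot dominate a
component of $\mathcal U$.
\end{proof}

\subsection{Harder--Narasimhan types}
We use the following facts, valid in characteristic zero; see \cite{Beh95,Sch15}
for the first and \cite{RR84} for the second.
\begin{enumerate}
\item[(HN1)] A $G$-bundle $E$ of degree $\beta$ has a rational \emph{type}
$\lambda\in\fa^+$, with $\deg\lambda=\beta$ in $N$, and a canonical reduction to
$P(\lambda)$. The types define a locally finite stratification of $\Bun_G^\beta$.
The canonical reduction identifies each stratum with an open substack of
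$\Bun_{P(\lambda)}$.
\item[(HN2)] For a representation $R$ of $P(\lambda)$, the associated vector
bundle has a filtration with semistable quotients. Their slopes, counted with
rank, are the numbers $\pair\psi\lambda$ for the weights $\psi$ of $R$.
\end{enumerate}
The \emph{type} of a component of $\Map_\beta(C,\cX)$ is the type of its general
bundle. We define the \emph{defect} of $\lambda\in\fa$ as
\[
\delta(\lambda):=\sum_\alpha\pair\alpha\lambda^--\sum_\psi\pair\psi\lambda^-,
\]
where $\alpha$ runs over the roots and $\psi$ over the weights of $V$, with
multiplicity.

\begin{lemma}\label{lem:bound}
The type $\lambda$ of any component satisfies
$\delta(\lambda)\le2g\dim V+\dim G$.
\end{lemma}

\begin{proof}
Let $(E,s)$ be a general member of the component, and let $\fp$ be the Lie
algebra of $P(\lambda)$. By (HN1) the component has dimension at most
$h^0(E(V))-\chi(E(\fp))$. Comparing with Lemma \ref{lem:free}, we get
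\[
h^1(E(V))\ \ge\ -\chi(E(\fg/\fp))\ \ge\ \sum_\alpha\pair\alpha\lambda^--\dim G.
\]
A semistable bundle of rank $r$ and slope $a$ has $h^0\le r\max(a+1,0)$. By Serre
duality it has $h^1\le r(a^-+2g)$. So (HN2) gives
$h^1(E(V))\le\sum_\psi\pair\psi\lambda^-+2g\dim V$.
\end{proof}

\subsection{Addendum on principal bundles}
For simply connected groups, the unirationality in the next lemma is well known
\cite{KNR94}. We need it for non-reductive groups, so we give the proof. It rests
on the fact that every bundle under a connected semisimple group on a smooth
affine curve is trivial \cite{Har67,DS95}.

\begin{lemma}\label{lem:bun}
Let $Q$ be a connected linear algebraic group and $\beta\in\pi_1(Q)$, and define
$\Pic^\beta(C)$ using $X^*(Q)$. Then $\Bun_Q^\beta(C)$ is smooth and irreducible,
and $\AJ\colon\Bun_Q^\beta(C)\to\Pic^\beta(C)$ is surjective with irreducible
fibers.

Moreover, given a fiber $Z$ and a finite set $D\subset C$, there is a dominant
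morphism $\bA\to Z$ from an affine space whose family of bundles is trivial over
$C'\times\bA$, for some dense open $C'\supseteq D$.
\end{lemma}

\begin{proof}
Choose a Levi decomposition $Q=R\ltimes U$ and a maximal torus $T_R\subseteq R$.
The map $X_*(T_R)\to\pi_1(Q)$ is surjective, and its kernel is the coroot
lattice. The $T_R$-bundles of a fixed degree lifting $\beta$ form a connected
family which surjects onto $\Pic^\beta(C)$. The stack $\Bun_Q$ is smooth, since
$H^2$ vanishes on a curve. It therefore suffices to prove the assertions on a
fiber $Z$. Pick $F_0\in Z$ induced from $T_R$, and a point $p\notin D$.

\textbf{Step 1.} Every $F\in Z$ is isomorphic to $F_0$ over
$C^\circ=C\smallsetminus\{p\}$.

Since $C^\circ$ is affine and $U$ is unipotent, both bundles reduce to $R$ over
$C^\circ$. Let $S$ be the connected center of $R$. As $R/S$ is semisimple, they
reduce further to $S$-bundles $\Xi$ and $\Xi_0$. These have the same image under
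the isogeny $S\to R/[R,R]$. So $\Xi=\Xi_0\cdot\Xi_1$, with $\Xi_1$ induced from
$S\cap[R,R]$. The $R$-bundle induced by $\Xi_1$ comes from the semisimple group
$[R,R]$, so it is trivial. Twisting it by the central bundle $\Xi_0$ proves the
claim.

\textbf{Step 2.} We parametrize the gluing data at $p$.

Let $K=\bC((t))$ be the local field at $p$. By Step 1, $F$ is obtained from $F_0$
by regluing along a coset $\gamma\,Q(\bC[[t]])$ with $\gamma\in Q(K)$. Let $Q^+$
be the subgroup generated by $U(K)$ and the $K$-points of the root subgroups of
$R$. Then $Q(K)=Q^+T_R(K)$, so we may take $\gamma\in Q^+t^\mu$ with
$\mu\in X_*(T_R)$. Up to sign, regluing changes the degree by the class of $\mu$.
Hence $\mu$ lies in the coroot lattice, and $\gamma\in Q^+$.

Let $\xi_1,\xi_2,\dots$ be a periodic sequence running through root vectors of
$R$, one for each root, and a basis of $\operatorname{Lie}U$ adapted to a central
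series. Then $\gamma=\prod_{j\le n}\exp(a_j\xi_j)$ for some $n$ and $a_j\in K$.
As $Q(\bC[[t]])$ is open, we may replace the $a_j$ by Laurent polynomials without
changing the coset.

Let $\bA_n$ be the affine space of $n$-tuples of Laurent polynomials with
exponents in $[-n,n]$. Regluing gives morphisms $\bA_n\to Z$, whose images
increase and exhaust $Z$. Their closures are irreducible, so they stabilize on
each open substack of finite type. Thus $Z$ is irreducible, and $\bA_n\to Z$ is
dominant for large $n$. Over $C^\circ$ the family equals $F_0$, which is trivial
near $D$ because it comes from a torus.
\end{proof}

\section{Affine models of linear quotient stacks}\label{sec:models}

This section has two goals. We first show that each nef class has a canonical
lift to $\fa^+$ (Proposition \ref{prop:tiling}). We then attach an affine model
to each cone of such lifts which lies over the interior of the nef cone
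(Proposition \ref{prop:model}).

\subsection{Covering, neutral and principal cones}
The hyperplanes $\psi=0$, for $\psi\in\Psi$, cut $\fa^+$ into finitely many closed
rational cones. From now on a \emph{cone} is one of these, of any dimension. The
following objects do not depend on the choice of a rational
$\lambda\in\sigma^\circ$:
\begin{itemize}
\item the parabolic $P=P(\lambda)=L\ltimes U$, where $L$ is the centralizer of
$\lambda$;
\item the subspace $W=W(\lambda)=V_0\oplus V_+$, split into its parts of weight
zero and of positive weight;
\item the proper morphism $q\colon Y:=G\times_PW\to V$.
\end{itemize}
We add the subscript $\sigma$ when needed. The group $P$ preserves $V_+$ and acts
on $W/V_+=V_0$ through $L$. The differential of $q$ at $[1,w]$ is surjective
(resp.\ bijective) if and only if the same holds for
\[
j_w\colon\ \fg/\fp\ \longrightarrow\ V/W,\qquad\xi\mapsto\xi w.
\]

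\begin{defn}
A cone $\sigma$ is
\begin{enumerate}
\item \emph{covering} if $q$ is surjective;
\item \emph{neutral} if $j_w$ is bijective for general $w\in V_0$;
\item \emph{principal} if it is neutral and $q$ is birational.
\end{enumerate}
\end{defn}

A neutral cone is covering, and its morphism $q$ is generically finite.

\begin{lemma}\label{lem:defect}
Let $\sigma$ be covering and $\lambda\in\sigma^\circ$. Then
$\delta(\lambda)\ge0$, with equality if and only if $\sigma$ is neutral. In that
case $J(w):=\det j_w$ depends only on the $V_0$-component of $w$. Each of the
three properties above passes to faces.
\end{lemma}

\begin{proof}
Grade $\bC[W]$ by giving a coordinate on the $\psi$-weight space the degree
$\pair\psi\lambda\ge0$. The part of degree zero is $\bC[V_0]$. Write $j_w$ as a
matrix in bases of weight vectors. The entry in row $\psi$ and column $\alpha$ is
homogeneous of degree $\pair{\psi-\alpha}\lambda$.

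By generic smoothness, $j_w$ is surjective for general $w\in W$. So some minor,
which uses all rows and a set $I$ of columns, is a non-zero homogeneous
polynomial. Its degree $a\ge0$ satisfies
\[
\delta(\lambda)=a+\sum_{\alpha\notin I}\pair\alpha\lambda^-.
\]
Hence $\delta(\lambda)\ge0$. If equality holds, the matrix is square and $J$ is a
non-zero element of $\bC[V_0]$, so $\sigma$ is neutral. Conversely, for
$w\in V_0$ the map $j_w$ preserves $\lambda$-weights, so its bijectivity forces
$\delta(\lambda)=0$.

For a face $\tau$ of $\sigma$, the morphism $q_\sigma$ factors through $q_\tau$.
Since $\delta$ is continuous, the last assertion follows.
\end{proof}

\subsection{From optimal cocharacters to the nef cone}\label{sec:tiling}
The results of this subsection do not use $\bC[V]^G=\bC$. We will repeatedly use
two facts. Any two parabolic subgroups contain a common maximal torus. Also, a
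cocharacter $\mu$ can be conjugated by $P(\mu)$ into any maximal torus of
$P(\mu)$, and this does not change $P(\mu)$, $W(\mu)$ or $\deg\mu$.

\begin{lemma}\label{lem:HM}
For every $x\in V$ and every rational $\beta\in\Nef(G,V)$, there is a cocharacter
$\mu$ of $G$ with $x\in W(\mu)$ and $\deg\mu=\beta$.
\end{lemma}

\begin{proof}
Let $K_x=\{\deg\mu:x\in W(\mu)\}$. This is the set of rational points of the
union of the cones $\deg(\sigma)$ with $x\in GW_\sigma$. It is closed under
addition: given $\mu$ and $\mu'$, we may assume that they lie in a common torus,
and then $W(\mu)\cap W(\mu')\subseteq W(\mu+\mu')$. So $K_x$ is the set of
rational points of a convex rational polyhedral cone.

By the Hilbert--Mumford criterion \cite[Proposition 2.5]{Kin94}, if a character
is non-negative on $K_x$, then a positive multiple of it is the weight of a
semi-invariant not vanishing at $x$. Thus $K_x^\vee\subseteq\Eff(G,V)$, and we
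conclude by duality.
\end{proof}

Fix a rational Weyl-invariant inner product on $\fa$. It defines a
conjugation-invariant norm on cocharacters. For rational $\lambda\in\fa^+$, the
form $\lambda^\vee=(\lambda,\cdot)$ extends to a rational character of
$P=P(\lambda)$.

\begin{defn}
A rational point $\lambda\in\fa^+$ is \emph{optimal} if there is an
$L$-semi-invariant $f\in\bC[V_0]$ of weight $k(\lambda^\vee-\theta)$, for some
$k>0$ and $\theta\in X^*(G)_\bQ$. We regard $f$ as a $P$-semi-invariant on $W$.
\end{defn}

\begin{lemma}\label{lem:norm}
Let $\lambda$ be optimal, and let $w\in W$ satisfy $f(w)\ne0$. Let $\mu$ be a
cocharacter with $w\in W(\mu)$ and $\deg\mu=\deg\lambda$. Then
$|\mu|\ge|\lambda|$. If equality holds, then $\mu$ is conjugate to $\lambda$ and
$P(\mu)=P$.
\end{lemma}

\begin{proof}
We may assume that $\mu$ is a cocharacter of $P$. Then $\mu(t)w$ has a limit in
$W$ as $t\to0$, so $\pair{\lambda^\vee-\theta}\mu\ge0$. Since $\lambda$ acts
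trivially on $V_0$, we have $\pair{\lambda^\vee-\theta}\lambda=0$. Therefore
\[
\pair{\lambda^\vee}\mu\ \ge\ \pair\theta\mu\ =\ \pair\theta\lambda\ =\
|\lambda|^2.
\]
Let $\mu'\in\fa$ be a $P$-conjugate of $\mu$. Then $(\lambda,\mu'-\lambda)\ge0$,
so $|\mu|^2\ge|\lambda|^2+|\mu'-\lambda|^2$. Both claims follow.
\end{proof}

\begin{lemma}\label{lem:optimal}
Let $\sigma$ be covering and let $\lambda\in\sigma^\circ$ be rational. Then
$\sigma$ is principal if and only if $\lambda$ is optimal.
\end{lemma}

\begin{proof}
Assume that $\lambda$ is optimal and $f(w)\ne0$. The fiber $q^{-1}(w)$ consists
of the cosets $hP$ with $w\in W(h\lambda h^{-1})$. By Lemma \ref{lem:norm} it is
a single point. Hence $q$ is birational, and by Zariski's main theorem it is a
local isomorphism at $[1,w]$. This applies to a general $w\in V_0$, so $\sigma$
is neutral.

Conversely, assume that $\sigma$ is principal. For sufficiently divisible $k>0$,
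let $R$ be the irreducible representation of highest weight $k\lambda^\vee$, with
highest weight vector $r$. Write the equivariant rational map
\[
V\ \dashrightarrow\ Y\ \longrightarrow\ G/P\ \longrightarrow\ \bP(R)
\]
as a polynomial map $\Phi\colon V\to R$ with coprime coordinates. Such a $\Phi$
is unique up to a scalar, so $\Phi(hv)=\eta(h)\,h\Phi(v)$ for a character $\eta$
of $G$. Moreover, $\Phi$ does not vanish where the rational map is defined.

For general $w\in V_0$, the birational morphism $q$ is \'etale at $[1,w]$, hence
a local isomorphism there. So the rational map is defined at $w$, with value
$[r]$. Thus $\Phi|_{V_0}=f\cdot r$ with $f\ne0$, and $f$ has weight
$k\lambda^\vee+\eta$.
\end{proof}

\begin{prop}\label{prop:tiling}
The map $\deg$ is a bijection from the union of the principal cones onto
$\Nef(G,V)$. Its inverse $\varphi$ is Lipschitz.
\end{prop}

\begin{proof}
If $\sigma$ is covering, no semi-invariant vanishes identically on $W_\sigma$.
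Hence $\deg(\sigma)\subseteq\Nef(G,V)$. All cones involved are rational
polyhedral, so we may check bijectivity on rational points.

\textbf{Step 1.} We prove injectivity.

Let $\lambda,\lambda'$ be rational points of principal cones with the same
degree. They are optimal by Lemmas \ref{lem:defect} and \ref{lem:optimal}. Every
point of $W(\lambda)$ lies in $W(\mu)$ for some conjugate $\mu$ of $\lambda'$. So
Lemma \ref{lem:norm} gives $|\lambda'|\ge|\lambda|$. By symmetry equality holds,
so $\lambda$ and $\lambda'$ are conjugate. As both are dominant, they are equal.

\textbf{Step 2.} We prove surjectivity.

Let $\beta\in\Nef(G,V)$ be rational. Call a vector \emph{generic} if it lies in
none of the proper closed subsets $GW_\tau$ with $\tau$ not covering. If $W(\mu)$
contains a generic vector, then the dominant conjugate of $\mu$ lies in a
covering cone. So by Lemma \ref{lem:HM}, the points of degree $\beta$ in covering
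cones form a non-empty finite union of rational polyhedra. Let $\lambda$ be a
point of minimal norm in this union; it is rational. Choose a generic
$w=w_0+w_+$ in $W(\lambda)=V_0\oplus V_+$.

Let $\gamma\in\Nef(L,V_0)$ be a rational class which vanishes on $X^*(G)$. Lemma
\ref{lem:HM}, applied to $(L,V_0)$, gives a cocharacter $\mu$ of $L$ of degree
$\gamma$ for which $w_0$ has non-negative weights. For small rational
$\epsilon>0$ we have
\[
w\in W(\lambda+\epsilon\mu)\qquad\text{and}\qquad\deg(\lambda+\epsilon\mu)=\beta.
\]
By minimality $|\lambda+\epsilon\mu|\ge|\lambda|$, and so
$\pair{\lambda^\vee}\gamma\ge0$.

By duality for polyhedral cones, $\lambda^\vee\in\Eff(L,V_0)+X^*(G)_\bQ$. Thus
$\lambda$ is optimal, and it lies in a principal cone by Lemma \ref{lem:optimal}.

\textbf{End of the argument.} The convex set $\Nef(G,V)$ is covered by finitely
many closed convex cones, on each of which $\varphi$ is linear. Hence $\varphi$
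is Lipschitz.
\end{proof}

\subsection{The affine model}
We call a principal cone \emph{interior} if it contains a point on which the
weights of all non-constant semi-invariants are positive.

\begin{prop}\label{prop:model}
Let $\sigma$ be an interior principal cone. Then $L$ has a dense orbit in $V_0$.
Fix a point $x_0$ of this orbit, with stabilizer $H\subseteq L$, and set
\[
Q:=H\ltimes U,\qquad A:=x_0+V_+.
\]
\begin{enumerate}
\item The morphism $G\times_QA\to V$ is an open immersion. Its image $V^\circ$
has complement of codimension at least two, and $W\cap V^\circ=P\cdot A$.
\item We have $\fg w+V_+=V$ for every $w\in W\cap V^\circ$.
\item The group $Q$ is connected, and $\pi_1(Q)\to\pi_1(G)$ is an isomorphism. In
particular $X^*(Q)=X^*(G)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $V_0'=\{J\ne0\}\subseteq V_0$. By Lemma \ref{lem:defect}, the \'etale locus
of $q$ is $Y'=G\times_P(V_0'\times V_+)$. Since $q$ is proper and birational, it
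embeds $Y'$ as an open subset of $V$ with complement of codimension at least two.

We claim that $V_0'$ contains no $L$-stable prime divisor $D$. Otherwise, the
closure in $V$ of $G\times_P(D\times V_+)\subset Y'$ is a $G$-stable divisor. It
is defined by a non-constant semi-invariant, which does not vanish on
$V_0'\smallsetminus D$. The cocharacters in $\sigma$ fix $V_0$, so the weight of
this semi-invariant vanishes on $\sigma$. This is impossible for an interior
cone.

A non-constant $L$-invariant rational function on $V_0$ would give infinitely
many $L$-stable prime divisors. By Rosenlicht's theorem, $L$ therefore has a
dense orbit $O$, and $O\subseteq V_0'$. By the claim, its complement in $V_0'$
has codimension at least two.

Now $O\times V_+=P\cdot A\cong P\times_QA$, which gives the first two assertions
of (1). The resulting section of $q$ over $V^\circ$ is open and closed in the
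irreducible variety $q^{-1}(V^\circ)$, so $W\cap V^\circ=P\cdot A$. Part (2)
expresses the smoothness of $G\times_QA\to V$.

Finally, $V^\circ$ is homotopy equivalent to $G/Q$. It is $2$-connected, because
its complement in $V$ has real codimension at least four. Part (3) follows from
the homotopy sequence of $Q\to G\to G/Q$.
\end{proof}

\section{Applications to spaces of curves}\label{sec:curves}

In this section we construct a principal component from each affine model, and
then show that in large depth there are no others.

\subsection{The component attached to an affine model}
Fix $C$, $m$, $\beta$ and an interior principal cone $\sigma$. A map $C\to[A/Q]$
is a $Q$-bundle $F$ together with a section of $F(A)$, which is a torsor under
the vector bundle $F(V_+)$. Let $\cB_\sigma\subseteq\Bun_Q^\beta(C)$ be the open
substack where
\begin{equation}\label{eq:vanishing}
H^1\big(C,F(V_+)(-D)\big)=0\quad\text{for all effective divisors $D$ of degree
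}m+1.
\end{equation}
Let $M^\circ_\sigma$ be the open substack of $\Map_\beta(C,\cX)$ consisting of
the maps to $[A/Q]$ with $F\in\cB_\sigma$.

\begin{prop}\label{prop:component}
Assume that $\cB_\sigma\ne\emptyset$. Then $M^\circ_\sigma\to\cB_\sigma$ is an
affine space bundle, the members of $M^\circ_\sigma$ are free, and the closure of
$M^\circ_\sigma$ is a principal component. Moreover, $M^\circ_\sigma$ has the
property stated in Theorem \ref{thm:stack}(2).
\end{prop}

\begin{proof}
The first claim follows from \eqref{eq:vanishing} by cohomology and base change.
By Lemma \ref{lem:bun}, the open substack $M^\circ_\sigma$ is then irreducible,
so its closure is a component. By Proposition \ref{prop:model}(2), $F(V_+)$
surjects onto $\cT$, which gives freeness.

Let $a\in A$. The fiber of $C\times M^\circ_\sigma\to[A/Q]$ over $a$ parametrizes
a point $p$, a bundle $F\in\cB_\sigma$, a trivialization of $F$ at $p$, and a
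section with value $a$ at $p$. By \eqref{eq:vanishing}, it is an affine space
bundle over a $Q$-torsor over $C\times\cB_\sigma$. As $Q$ is connected, it is
non-empty and irreducible. Hence the component is principal.

In the same way, the fiber of $(\ev_{p_1},\dots,\ev_{p_m})$ over a point of $A^m$
is an affine space bundle over the $Q^m$-torsor
$\widetilde\cB_\sigma\to\cB_\sigma$ of trivializations at the $p_i$. By Lemma
\ref{lem:bun} it dominates $\Pic^\beta(C)$. The same lemma shows that each
non-empty fiber of $\widetilde\cB_\sigma\to\Pic^\beta(C)$ is irreducible, and is
dominated by an open subset of the rational variety $\bA\times Q^m$. An affine
space bundle over a rational variety is rational, so we are done.
\end{proof}

\subsection{Sequences of classes}
We will find the constant $c$ by a compactness argument. This also handles the
classes which lie close to a wall between two principal cones.

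\begin{setup}\label{setup}
Let $(C_n,m_n,\beta_n)$ be a sequence, where $C_n$ has genus $g_n$. Set
$e_n=g_n+m_n+1$, and assume that $\dep(\beta_n)\ge ne_n$. In particular
$\beta_n\in\Nef(G,V)$. We pass to subsequences freely.

A sequence $\lambda_n\in\fa^+$ \emph{follows} a cone $\tau$ if for every
$\psi\in\Psi$ the sequence $\pair\psi{\lambda_n}/e_n$ tends to $+\infty$, is
bounded, or tends to $-\infty$, according as $\psi$ is positive, zero, or
negative on $\tau^\circ$.
\end{setup}

\begin{lemma}\label{lem:follow}
Let $\lambda_n\in\fa^+$ have degree $\beta_n$. A subsequence follows some cone
$\tau$, and along it $\lambda_n=\nu_n+O(e_n)$ with $\nu_n\in\tau^\circ$.
Moreover:
\begin{enumerate}
\item if all $\lambda_n$ lie in principal cones, then $\tau$ is principal;
\item if $\tau$ is covering and $\delta(\lambda_n)/e_n$ is bounded above, then
$\tau$ is neutral;
\item if $\tau$ is principal, then it is interior, and $\varphi(\beta_n)$ also
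follows $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pass to a subsequence along which each $\pair\psi{\lambda_n}/e_n$ is bounded or
tends to $\pm\infty$. Let $\nu_n$ be the orthogonal projection of $\lambda_n$ to
the common kernel of those $\psi$ for which it is bounded. Then
$\lambda_n-\nu_n=O(e_n)$. For large $n$, the $\nu_n$ are dominant and have the
same signs on $\Psi$. These signs define $\tau$.

For (1), we may assume that all $\lambda_n$ lie in the relative interior of one
principal cone. Comparing signs shows that $\tau$ is a face of it.

For (2), fix $\nu\in\tau^\circ$ and $k>0$. For large $n$ we have
$\nu_n-ke_n\nu\in\tau$. Since $\delta$ is linear and non-negative on $\tau$,
\[
ke_n\delta(\nu)\ \le\ \delta(\nu_n)\ =\ \delta(\lambda_n)+O(e_n).
\]
As $k$ is arbitrary, $\delta(\nu)=0$, and Lemma \ref{lem:defect} applies.

For (3), let $\theta_1,\dots,\theta_r$ be the weights of non-constant
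semi-invariants generating $\bC[V]^{[G,G]}$. The weight of any non-constant
semi-invariant is a non-empty sum of these. For large $n$ we have
$\pair{\theta_i}{\nu_n}\ge ne_n-O(e_n)>0$, so $\tau$ is interior. Finally,
$\varphi(\deg\nu_n)=\nu_n$ and $\varphi$ is Lipschitz, so
$\varphi(\beta_n)=\nu_n+O(e_n)$.
\end{proof}

By Lemma \ref{lem:follow}, we may assume that $\varphi(\beta_n)$ follows an
interior principal cone $\sigma$. We fix this cone for the next two propositions.

\begin{prop}\label{prop:nonempty}
For large $n$, the stack $\cB_\sigma$ attached to $(C_n,m_n,\beta_n)$ is
non-empty.
\end{prop}

\begin{proof}
Let $S\subseteq T$ be the subtorus whose cocharacters span the same subspace as
$\sigma$. It is central in $L$ and acts trivially on $V_0$, so it lies in a
maximal torus $T_H$ of $H$. Choose integral $\nu_n\in X_*(S)$ with
$\varphi(\beta_n)-\nu_n=O(e_n)$.

By Proposition \ref{prop:model}(3), the map $X_*(T_H)\to\pi_1(Q)=\pi_1(G)$ is
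surjective. So there are integral $\mu_n\in X_*(T_H)$ of size $O(e_n)$ such that
$\nu_n+\mu_n$ has class $\beta_n$. Let $F_n$ be the $Q$-bundle induced through
$\nu_n+\mu_n$ from a line bundle of degree one. Then $F_n(V_+)$ is a sum of line
bundles of degrees $\pair\psi{\nu_n}+O(e_n)$, with $\psi$ positive on
$\sigma^\circ$. These degrees eventually exceed $2e_n$, which implies
\eqref{eq:vanishing}.
\end{proof}

\begin{prop}\label{prop:dichotomy}
Let $M_n$ be a dominant component of $\Map_{\beta_n}(C_n,\cX)$ for each $n$.
Along a subsequence, one of the following holds:
\begin{enumerate}
\item $M_n$ is not principal, and its general member factors through
$[W_\tau/P_\tau]$ for a neutral cone $\tau$ which is not principal;
\item $M_n$ is the closure of $M^\circ_\sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that the types $\lambda_n$ of the $M_n$ follow a cone $\tau$. In
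this proof $P,W,V_+,Y,q$ refer to $\tau$, and $n$ is large.

We have $P(\lambda_n)\subseteq P$. By (HN1), over a dense open substack
$M_n'\subseteq M_n$ of finite type, the canonical reduction induces a reduction
$E_P$ of the universal bundle to $P$. By (HN2), for each member of $M_n'$,
\begin{equation}\label{eq:slopes}
\mu_{\max}\big(E_P(V/W)\big)<0\qquad\text{and}\qquad
\mu_{\min}\big(E_P(V_+)\big)>2e_n,
\end{equation}
where the conditions are vacuous for the zero bundle. By the first inequality,
$s$ is a section of $E_P(W)$. Thus the evaluation map factors as
\[
C_n\times M_n'\ \longrightarrow\ [W/P]=[Y/G]\ \longrightarrow\ \cX.
\]
Since $M_n$ is dominant, $\tau$ is covering. It is then neutral, by Lemmas
\ref{lem:bound} and \ref{lem:follow}(2). So $q$ is generically finite, and the
first arrow is dominant.

\textbf{Case 1:} $q$ has degree at least two. The fiber of the evaluation map
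over a general $x\in V$ surjects onto the finite set $q^{-1}(x)$. It is therefore
reducible, and (1) holds.

\textbf{Case 2:} $q$ is birational. Then $\tau$ is principal. By Lemma
\ref{lem:follow}(3), the sequence $\varphi(\beta_n)$ follows $\tau$, so
$\tau=\sigma$.

Let $(E,s)$ be a general member of $M_n$. By dominance, it sends the generic
point of $C_n$ into $[V^\circ/G]$. By Proposition \ref{prop:model}(2), the
morphism $E_P(V_+)\to\cT$ then has torsion cokernel. By \eqref{eq:slopes} we have
$H^1(E_P(V_+)(-p))=0$ for all $p$. Hence $(E,s)$ is free.

By Lemma \ref{lem:free}, a general member of $M_n$ therefore maps all of $C_n$
into $[V^\circ/G]$. Its section takes values in $E_P(W\cap V^\circ)=E_P(P\cdot A)$.
So it reduces $E_P$ to a $Q$-bundle $F$, with $F(V_+)=E_P(V_+)$. Now
\eqref{eq:slopes} implies \eqref{eq:vanishing}, so the map lies in
$M^\circ_\sigma$. As $M^\circ_\sigma$ is open and irreducible, (2) holds.
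\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:stack} and \ref{thm:model}]
We take the pairs $(Q,A)$ of the interior principal cones, and the pairs $(P,W)$
of the neutral cones which are not principal. Theorem \ref{thm:model}(1) is part
of Proposition \ref{prop:model}.

Suppose that no constant $c$ works for the remaining assertions. Then there is a
sequence of counterexamples as in Setup \ref{setup}. By Propositions
\ref{prop:component} and \ref{prop:nonempty} and Lemma \ref{lem:free}, for large
$n$ the closure of $M^\circ_\sigma$ is a principal component with all the
required properties. So for each large $n$ there must be a second dominant
component, which is either principal or does not factor as in Theorem
\ref{thm:stack}(3). This contradicts Proposition \ref{prop:dichotomy}.
\end{proof}

\subsection{Projective linear quotients}

\begin{lemma}\label{lem:presentation}
Every linear quotient has a presentation $X=V'/G$ in which $V\smallsetminus V'$
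has codimension at least two.
\end{lemma}

\begin{proof}
Start with any presentation. Let $V_1$ be the complement in $V$ of the divisorial
components of $V\smallsetminus V'$. It is a smooth affine $G$-variety with
$\bC[V_1]^G=H^0(X,\cO_X)=\bC$. By Luna's slice theorem \cite{Lun73}, every such
variety has the form $G\times_KR$, for a reductive subgroup $K$ and a
representation $R$ of $K$. So $X$ is the base of a $K$-torsor $R'\to X$, where
$R'\subseteq R$ is open with complement of codimension at least two.

The variety $X$ is smooth, projective and unirational, hence simply connected
\cite{Ser59}. The connected \'etale cover $R'/K^\circ\to X$ is therefore trivial,
so $K$ is connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:variety}]
Choose a presentation as in Lemma \ref{lem:presentation}. Then $\bC[V]^G=\bC$ and
$\Pic X=X^*(G)$, and non-zero effective divisors correspond to non-constant
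semi-invariants. Since $V'$ is $2$-connected, $H_2(X,\bZ)=\pi_2(X)=\pi_1(G)$.

The scheme $\Mor_\beta(C,X)$ is open in $\Map_\beta(C,\cX)$, and it meets the
principal component by Theorem \ref{thm:stack}(1). So (1) and (2) follow from
Theorem \ref{thm:stack}. For the MRC fibration, note that $\Pic^\beta(C)$
contains no rational curve.

For (3), we let the points $p_i$ vary in the configuration space
$\Conf_m(\bP^1)$. As in Proposition \ref{prop:component}, a general fiber of
$\Conf_m(\bP^1)\times M^\circ_\sigma\to\cX^m$ is an affine space bundle over a
$Q^m$-torsor over $\Conf_m(\bP^1)\times\cB_\sigma$. In particular it is
irreducible. Now $\Pic^\beta(\bP^1)$ is a point. So Lemma \ref{lem:bun} gives a
dominant morphism $\bA\to\Bun_Q^\beta(\bP^1)$ such that this torsor becomes
trivial over a dense open subset of $\Conf_m(\bP^1)\times\bA$. Hence the fiber is
unirational. Its open subset of maps to $X$ dominates the general fiber in (3).
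\end{proof}

\section{Point configurations and binary cubics}\label{sec:examples}

We close with one case where the principal component is the only dominant one,
and one where it is not.

\subsection{Points in projective space}

\begin{prop}
Let $G=(\GL_{k+1}\times\bG_m^n)/\bG_m$ act on $V=(\bC^{k+1})^n$, the quotient
being by the subgroup which acts trivially. In the range of Theorem
\ref{thm:stack}, the stack $\Map_\beta(C,\cX)$ has exactly one dominant
component.
\end{prop}

\begin{proof}
A parabolic subgroup $P$ is the stabilizer of a flag $F_\bullet$, and a
$P$-stable subspace of $V$ has the form $W=\bigoplus_iF_{j(i)}$. The fiber of
$G\times_PW\to V$ over $(v_i)$ consists of the flags $F'_\bullet$ such that
$F'_j$ contains all $v_i$ with $j(i)\le j$. Choosing the steps from the largest
to the smallest, we see that this fiber is empty or a tower of Grassmann bundles.
So the covers in Theorem \ref{thm:stack}(3) do not exist.
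\end{proof}

\begin{example}\label{ex:points}
Take $k=1$ and $n\ge3$. A map for which no vector vanishes is a ruled surface
over $C$ with $n$ sections $S_i$. Choose coordinates on $\fa$ so that the
positive root is $2e$, and the weights on the $i$-th factor are $a_i\pm e$. Then
\[
\beta=(a_1,\dots,a_n),\qquad S_i^2=2a_i,\qquad S_i\cdot S_j=a_i+a_j.
\]
The nef cone is given by $a_i+a_j\ge0$ for $i\ne j$. The cones
\[
\sigma_0=\{e=0,\ a_j\ge0\text{ for all }j\},\qquad
\sigma_i=\{e=-a_i\ge0,\ a_j\ge e\text{ for }j\ne i\}
\]
are principal. Their images cover the nef cone, so by Proposition
\ref{prop:tiling} they are all the maximal principal cones. Deep inside the image
of $\sigma_0$, the general ruled surface is a general $\bP^1$-bundle. Deep inside
the image of $\sigma_i$, it is unstable, and $S_i$ is its negative section.
\end{example}

\subsection{A second dominant component}

\begin{example}\label{ex:cubics}
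Let $n\ge3$, and let $G=\GL_2\times\bG_m$ act on $V=\Sym^3\bC^2\oplus(\bC^2)^n$,
with $\bG_m$ scaling the first summand. Let $V'$ be the locus where the cubic is
non-zero and the $n$ vectors span $\bC^2$. Then $X=V'/G$ is a $\bP^3$-bundle over
the Grassmannian $\operatorname{Gr}(2,n)$.

For integers $a_1>a_2>0$, consider $\lambda=(a_1,a_2;-a_1-2a_2)$. Let $x,y$ be
the standard basis of $\bC^2$. Then $W$ is the locus where the cubic is divisible
by $x$, and $V_0=\bC\,xy^2$. The cone of $\lambda$ is neutral. The morphism $q$
chooses a linear factor of the cubic, so it has degree three.

Consider the maps $\bP^1\to[W/P]$ whose bundle is induced from $\cO(1)$ through
$\lambda$, and whose $V_0$-component is a non-zero constant. They form an
irreducible open substack of the stack of maps to the \'etale locus of
$[W/P]\to\cX$. So their images are dense in a component $M$ of
$\Map_\beta(\bP^1,\cX)$, where $\beta=(a_1+a_2,-a_1-2a_2)$. These maps are free,
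so $M$ is dominant and meets $\Mor_\beta(\bP^1,X)$. The reduction to $P$ is the
canonical one, so $M$ is not principal, as in Case 1 of Proposition
\ref{prop:dichotomy}.

The nef cone contains the cone $\{(d,b):d\ge0,\ 3d+2b\ge0\}$ of degrees of
central cocharacters with non-negative weights on $V$. For our class $\beta$ we
have $d=a_1+a_2$ and $3d+2b=a_1-a_2$. So $\dep(\beta)$ tends to infinity with
$a_1-a_2$.
\end{example}

\end{document}
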